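\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Aa}{\mathcal{A}_\alpha}
\newcommand{\db}{\bar\partial}

\title[Faber--Krahn for wavelets via Cauchy's formula]
{The Faber--Krahn inequality for wavelet transforms via Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramos and Tilli proved that, among sets of given hyperbolic measure,
pseudohyperbolic discs are the only ones on which the wavelet transform with a
Cauchy window concentrates optimally. We give a short, self-contained proof,
covering all parameters and all cases of equality.

Earlier proofs integrate over level curves, and rely on the coarea formula and
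on the hyperbolic isoperimetric inequality as external results. Ours needs no
information on level curves: its key step is Cauchy's formula for smooth
functions with compact support.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give an elementary proof of the theorem by which
J.~P.~G.~Ramos and P.~Tilli \cite{RT} answered a question of L.~D.~Abreu and
M.~D\"orfler \cite{AD} on the concentration of wavelet transforms.

Let $H^2$ be the Hardy space of the upper half plane $\bC^+$, viewed as the
space of those $f\in L^2(\bR)$ whose Fourier transform
$\widehat f(\xi)=(2\pi)^{-1/2}\int f(t)e^{-it\xi}\,dt$ vanishes for $\xi<0$.
For $\beta>0$, the \emph{Cauchy wavelet} $\psi_\beta\in H^2$ is given by
\[
\widehat{\psi_\beta}(\xi)=c_\beta\,\xi^\beta e^{-\xi}\quad(\xi>0),
\qquad c_\beta^2=\frac{2^{2\beta+1}}{\Gamma(2\beta+1)},
\]
so that $\|\psi_\beta\|_2=1$. The \emph{wavelet transform} of $f\in H^2$ is
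\[
Wf(z)=\langle f,\pi_z\psi_\beta\rangle,\qquad
\pi_z\psi_\beta(t)=y^{-1/2}\psi_\beta\Big(\frac{t-x}{y}\Big),\qquad
z=x+iy\in\bC^+.
\]
With $d\nu=y^{-2}\,dx\,dy$ denoting hyperbolic measure, the maximal
concentration on a measurable set $\Delta\subset\bC^+$ is
\begin{equation}\label{eq:C}
C^\beta_\Delta=\sup_{f\in H^2\setminus\{0\}}
\frac{\int_\Delta|Wf|^2\,d\nu}{\int_{\bC^+}|Wf|^2\,d\nu}.
\end{equation}
This is the norm of the localisation operator of Daubechies and Paul
\cite{DP}.\footnote{In \cite{RT} the window is written
$\overline{\psi_\beta}$. The transform studied there, through the Bergman
transform, is ours up to a constant factor and the reflection $x\mapsto-x$.
Neither affects Theorem~\ref{thm:main}.}
A \emph{pseudohyperbolic disc} with centre $a\in\bC^+$ is a set of the form
$\{z:|z-a|<r|z-\bar a|\}$ with $0<r<1$. Throughout, we identify sets that
differ by a null set.

\begin{theorem}[Ramos--Tilli]\label{thm:main}
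Let $\beta>0$ and $0<\nu(\Delta)<\infty$, and let $\Delta^*$ be any
pseudohyperbolic disc with $\nu(\Delta^*)=\nu(\Delta)$. Then
\[
C^\beta_\Delta\le C^\beta_{\Delta^*}
=1-\Big(1+\frac{\nu(\Delta)}{4\pi}\Big)^{-2\beta},
\]
with equality if and only if $\Delta$ is a pseudohyperbolic disc. For a disc
with centre $a$, the supremum in \eqref{eq:C} is attained exactly at the
nonzero multiples of $\pi_a\psi_\beta$.
\end{theorem}

The proof in \cite{RT} follows the method introduced by Nicola and Tilli
\cite{NT} for the short-time Fourier transform, which Kulikov \cite{Ku} had
also carried over to Bergman spaces. The simplest proofs we know of are those
of Frank \cite{Fr} and of Kulikov, Nicola, Ortega-Cerd\`a and Tilli
\cite{KNOT}. They differentiate the distribution function of $|Wf|^2$ by the
coarea formula, which requires control of the critical set, through real
analyticity or approximation by Morse functions. They then select regular level
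curves by Sard's theorem, apply Green's theorem to the enclosed domains, and
quote the hyperbolic isoperimetric inequality. The bound for sets is finally
deduced from one for convex functionals.

We keep the central idea of these works, a monotonicity property of the
distribution function, and dispense with all the tools just listed. We do not
study level curves at all. Instead, we compose $|Wf|^2$ with a smooth cutoff
and apply Cauchy's formula to the result, for two choices of a parameter. One
integration by parts and the Cauchy--Schwarz inequality then give the
monotonicity, and the theorem follows by distinguishing two cases. Everything
takes place on the half plane, with no rearrangements and no passage to Bergman
spaces.

The ingredients have the following origins. Lemma~\ref{lem:cauchy} is the
functional form of the hyperbolic isoperimetric inequality, and was obtained by
Howard \cite{Ho}. We prove it from scratch in a few lines, borrowing from
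H\'elein's calibration \cite{He} the idea of a double integral against a kernel
of modulus one. Lemma~\ref{lem:mono} is Kulikov's monotonicity theorem
\cite{Ku}, and testing an equation with a truncation of its solution goes back
at least to Talenti \cite{Ta}. The final comparison is a variant of the
crossing argument in \cite{KNOT}. What we contribute is the short route through
these statements.

Section 2 fixes notation and records three basic properties of $|Wf|^2$.
Section 3 contains the proof, which also yields the Bergman space version of
the theorem given in \cite{RT}. Section 4, which is not needed for the proof,
describes two related results that come from the same argument.

\section{Notation and preliminary reductions}

We write $dA=dx\,dy$, $\partial=\frac12(\partial_x-i\partial_y)$ and
$\db=\frac12(\partial_x+i\partial_y)$. Integrals with no specified domain are
over $\bC^+$, and $C_0$ is the space of continuous functions $u$ on $\bC^+$
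such that $\{|u|\ge t\}$ is compact for every $t>0$. We set
\[
k=2\beta+1>1,\qquad d\mu=\frac{d\nu}{4\pi}=\frac{dA}{4\pi y^2}.
\]
We shall use two textbook facts. The first is Cauchy's formula, in the form due
to Pompeiu:
\begin{equation}\label{eq:CP}
\frac1\pi\int\frac{\db\varphi(z)}{z-\zeta}\,dA(z)=-\varphi(\zeta),
\qquad\varphi\in C_c^\infty(\bC^+),\quad\zeta\in\bC^+.
\end{equation}
The second is Lebesgue's theorem that a nonincreasing function $g$ is
differentiable almost everywhere, with $g(t_2)-g(t_1)\le\int_{t_1}^{t_2}g'$
for $t_1<t_2$.

\subsection{Admissible functions}
The extremal profiles will be the functions
\[
u_a(z)=\Big(1-\Big|\frac{z-a}{z-\bar a}\Big|^2\Big)^{k}
=\Big(\frac{4y\operatorname{Im}a}{|z-\bar a|^2}\Big)^{k},\qquad a\in\bC^+,
\]
whose superlevel sets are the pseudohyperbolic discs with centre $a$. The map
$z\mapsto\zeta=(z-a)/(z-\bar a)$ carries $\mu$ to the measure
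$\pi^{-1}(1-|\zeta|^2)^{-2}dA$ on the unit disc $D$, which gives mass
$(1-r^2)^{-1}-1$ to $\{|\zeta|<r\}$. Hence
\begin{equation}\label{eq:m0}
m_0(t):=\mu(\{u_a>t\})=t^{-1/k}-1\quad(0<t<1),
\qquad\int_0^1m_0(t)\,dt=\frac1{k-1}.
\end{equation}
We call a function $u$ on $\bC^+$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $u=y^k|F|^2$ with $F$ holomorphic, and $u\in C_0$;
\item[(A2)] $\int u\,d\mu=1/(k-1)$;
\item[(A3)] $u\le1$, and $u(a)=1$ only if $u=u_a$.
\end{enumerate}

\subsection{The wavelet transform}\label{sec:wavelet}
We check that $u=|Wf|^2$ is admissible whenever $\|f\|_2=1$. By Parseval's
identity,
\begin{equation}\label{eq:W}
Wf(z)=c_\beta\,y^{k/2}\int_0^\infty\widehat f(\xi)\,\xi^\beta e^{iz\xi}\,d\xi,
\end{equation}
and the integral is holomorphic in $z$. Plancherel's theorem in the variable
$x$ gives (A2):
\[
\int|Wf|^2\,d\mu=\frac{c_\beta^2}{2}\int_0^\infty|\widehat f(\xi)|^2
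\int_0^\infty(y\xi)^{2\beta}e^{-2y\xi}\,\frac{dy}{y}\,d\xi
=\frac{\|f\|_2^2}{2\beta}.
\]
For $f=\pi_a\psi_\beta$, formula \eqref{eq:W} is a Gamma integral and gives
$|Wf|^2=u_a$. By Cauchy--Schwarz, $|Wf(a)|\le\|f\|_2$, with equality only for
multiples of $\pi_a\psi_\beta$. This proves (A3). Finally, $W$ is injective, so
the functions $\pi_a\psi_\beta$ span a dense subspace of $H^2$. Their
transforms lie in $C_0$, and $\|Wf\|_\infty\le\|f\|_2$. Thus $Wf\in C_0$ for
all $f\in H^2$, which completes (A1).

\section{The main inequality}

Theorem~\ref{thm:main} will follow from the next statement.

\begin{theorem}\label{thm:precise}
If $u$ is admissible and $\sigma=\mu(\Delta)\in(0,\infty)$, then
\begin{equation}\label{eq:main}
(k-1)\int_\Delta u\,d\mu\le1-(1+\sigma)^{1-k}.
\end{equation}
Equality holds if and only if, for some $a\in\bC^+$, we have $u=u_a$ and
$\Delta$ is a pseudohyperbolic disc with centre $a$.
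\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{lem:cauchy}
For every real $w\in C_c^\infty(\bC^+)$,
\[
\int w^2\,d\mu+\Big(\int w\,d\mu\Big)^2\le L^2,
\qquad\text{where}\quad L=\int\frac{|\db w|}{2\pi y}\,dA.
\]
\end{lemma}

\begin{proof}
The complex measure $d\omega=\dfrac{\db w}{\pi(z-\bar z)}\,dA$ has total
variation $L$. For $b\in\bC$ we have
$\db\,\dfrac{\bar z-b}{z-\bar z}=-\dfrac{z-b}{4y^2}$, so \eqref{eq:CP} with
$\varphi=\dfrac{\bar z-b}{z-\bar z}\,w$ reads
\begin{equation}\label{eq:key}
\int\frac{\bar z-b}{z-\zeta}\,d\omega(z)
=\int\frac{z-b}{z-\zeta}\,w(z)\,d\mu(z)
+\frac{b-\bar\zeta}{\zeta-\bar\zeta}\,w(\zeta).
\end{equation}
For $b=\bar\zeta$, the kernel on the left has modulus one and the last term
vanishes. Hence
\[
P(\zeta):=\int\frac{z-\bar\zeta}{z-\zeta}\,w(z)\,d\mu(z)
\qquad\text{satisfies}\qquad|P(\zeta)|\le L.
\]
For $b=\zeta$, the right-hand side of \eqref{eq:key} is
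$\int w\,d\mu+w(\zeta)$. We integrate this case of \eqref{eq:key} against
$w(\zeta)\,d\mu(\zeta)$. Fubini's theorem applies because the supports are
compact and $|z-\zeta|^{-1}$ is locally integrable, and we get
\[
\Big(\int w\,d\mu\Big)^2+\int w^2\,d\mu=\int P(z)\,d\omega(z)\le L^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mono}
Let $u$ satisfy \textup{(A1)}, and let $m(t)=\mu(\{u>t\})$. Then
$t^{1/k}(1+m(t))$ is nonincreasing on $(0,\max u)$.
\end{lemma}

\begin{proof}
Fix $t\in(0,\max u)$, so that $0<m(t)<\infty$, and let $h>0$. Choose a smooth
function $\chi$, equal to $0$ on $(-\infty,t]$ and to $1$ on $[t+h,\infty)$,
with $0\le\chi'\le(1+h)/h$. Then $w=\chi(u)$ is smooth, with compact support in
$\{u>0\}$. On that open set $\log|F|^2$ is harmonic, so $q=\partial\log u$
satisfies
\[
\db q=k\,\db\partial\log y=-\frac{k}{4y^2},\qquad\db w=u\chi'(u)\,\bar q.
\]
Since $\int\db(wq)\,dA=0$, it follows that
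\[
\frac1\pi\int u\chi'(u)\,|q|^2\,dA=k\int w\,d\mu.
\]
Lemma~\ref{lem:cauchy} and the Cauchy--Schwarz inequality now give
\[
\int w^2\,d\mu+\Big(\int w\,d\mu\Big)^2
\le\Big(\int\frac{u\chi'(u)\,|q|}{2\pi y}\,dA\Big)^2
\le k\int w\,d\mu\int u\chi'(u)\,d\mu.
\]
We have $1_{\{u>t+h\}}\le w\le1_{\{u>t\}}$, and $\chi'(u)=0$ unless
$t<u<t+h$. Therefore
\[
m(t+h)\big(1+m(t+h)\big)\le k\,m(t)\,(t+h)(1+h)\,\frac{m(t)-m(t+h)}{h}.
\]
If $m$ is differentiable at $t$, letting $h\to0$ yields
$1+m(t)\le-kt\,m'(t)$. Thus the nonincreasing function $g=\log(1+m)$ satisfies
$g'(t)\le-1/(kt)$ almost everywhere on $(0,\max u)$. By Lebesgue's theorem,
$g(t)+\frac1k\log t$ is nonincreasing there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Let $\tau=(1+\sigma)^{-k}$, so that $m_0(\tau)=\sigma$. Since $u\le1$,
\begin{equation}\label{eq:bathtub}
\int_\Delta u\,d\mu\le\tau\sigma+\int(u-\tau)_+\,d\mu
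=\tau\sigma+\int_\tau^1m(t)\,dt.
\end{equation}
We claim that
\begin{equation}\label{eq:tail}
\int_\tau^1m(t)\,dt\le\int_\tau^1m_0(t)\,dt,
\qquad\text{with strict inequality unless }\max u=1.
\end{equation}
To see this, recall that $t^{1/k}(1+m_0(t))\equiv1$ and distinguish two cases.
\begin{enumerate}
\item If $m(\tau)>m_0(\tau)$, then $\tau<\max u$, and Lemma~\ref{lem:mono}
gives $m>m_0$ on $(0,\tau)$. By (A2) and \eqref{eq:m0}, $m$ and $m_0$ have the
same finite integral over $(0,1)$. So the inequality in \eqref{eq:tail} holds
and is strict.
\item If $m(\tau)\le m_0(\tau)$, then Lemma~\ref{lem:mono} gives
$m(t)\le m_0(t)$ for $\tau\le t<\max u$, while $m(t)=0<m_0(t)$ for
$\max u\le t<1$. Again \eqref{eq:tail} follows.
\end{enumerate}
Combining \eqref{eq:bathtub} and \eqref{eq:tail} proves \eqref{eq:main},
because
\[
\tau\sigma+\int_\tau^1\big(t^{-1/k}-1\big)\,dt=\frac{1-(1+\sigma)^{1-k}}{k-1}.
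\]

If equality holds, then $\max u=1$, so $u=u_a$ for some $a$ by (A3). Equality
in \eqref{eq:bathtub} forces $\Delta$ to contain the disc $\{u_a>\tau\}$. Both
sets have measure $\sigma$, so they coincide. Conversely, for $u=u_a$ and
$\Delta=\{u_a>\tau\}$, both \eqref{eq:bathtub} and \eqref{eq:tail} are
equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\|f\|_2=1$, the quotient in \eqref{eq:C} is the left-hand side of
\eqref{eq:main} with $u=|Wf|^2$. Moreover, $u=u_a$ exactly when $f$ is a
multiple of $\pi_a\psi_\beta$, by \S\ref{sec:wavelet}. All the assertions thus
follow from Theorem~\ref{thm:precise}, once we know that the supremum in
\eqref{eq:C} is attained when $C^\beta_\Delta=C^\beta_{\Delta^*}$.

Take a maximising sequence of unit vectors $f_n$ converging weakly to some $f$,
so that $\|f\|_2\le1$. Then $Wf_n\to Wf$ pointwise and $|Wf_n|\le1$. As
$\mu(\Delta)<\infty$, dominated convergence gives
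$(k-1)\int_\Delta|Wf|^2\,d\mu=C^\beta_\Delta>0$. Hence $f\neq0$, and $f$
attains the supremum.
\end{proof}

We also recover \cite[Theorem~3.1]{RT}. For $\alpha>-1$, let $\Aa$ be the
Bergman space of holomorphic functions $g$ on $D$ with
$\|g\|^2=\int_D|g|^2(1-|\zeta|^2)^\alpha\,dA<\infty$. Its reproducing kernels
are $K_b(\zeta)=\frac{\alpha+1}{\pi}(1-\bar b\zeta)^{-\alpha-2}$, $b\in D$.

\begin{corollary}
If $g\in\Aa\setminus\{0\}$ and
$s=\int_\Omega(1-|\zeta|^2)^{-2}\,dA\in(0,\infty)$, then
\[
\int_\Omega|g|^2(1-|\zeta|^2)^\alpha\,dA
\le\Big(1-\Big(1+\frac s\pi\Big)^{-1-\alpha}\Big)\|g\|^2.
\]
Equality holds if and only if, for some $b\in D$, $g$ is a multiple of $K_b$
and $\Omega$ is a hyperbolic disc with centre $b$.
\end{corollary}

\begin{proof}
Let $k=\alpha+2$ and normalise $\|g\|^2=\pi/(k-1)$. With
$\zeta=(z-i)/(z+i)$, put
\[
u(z)=|g(\zeta)|^2(1-|\zeta|^2)^k=y^k\,\big|2^k(z+i)^{-k}g(\zeta)\big|^2
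=\frac{|\langle g,K_\zeta\rangle|^2}{\|g\|^2\|K_\zeta\|^2}.
\]
A change of variables gives (A2). For $g$ a multiple of $K_b$ we find $u=u_a$,
where $b=(a-i)/(a+i)$. As in \S\ref{sec:wavelet}, Cauchy--Schwarz then gives
(A3), and the density of the span of the kernels gives $u\in C_0$. Now apply
Theorem~\ref{thm:precise} to the preimage of $\Omega$, for which
$\sigma=s/\pi$.
\end{proof}

\section{Related problems}

Inequality \eqref{eq:tail} says that
$\int(u-\tau)_+\,d\mu\le\int(u_a-\tau)_+\,d\mu$ for every admissible $u$ and
every $\tau\in(0,1)$. A convex $\Phi\in C^2([0,1])$ with $\Phi(0)=0$ can be
written as $\Phi(t)=\Phi'(0)t+\int_0^1(t-\tau)_+\Phi''(\tau)\,d\tau$. Together
with (A2), this gives Kulikov's inequality \cite{Ku} for such $\Phi$:
\[
\int\Phi(u)\,d\mu\le\int\Phi(u_a)\,d\mu.
\]

The argument also applies to the planar problem of \cite{NT}. There
$d\mu=dA/\pi$ on $\bC$, and $u=|F|^2e^{-|z|^2}$ with $F$ entire and
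$\int_\bC u\,d\mu=1$. Put $L=\int_\bC|\db w|\,d\mu$. Cauchy's formula for
$(\bar z-\bar\zeta)w$ bounds $|\int_\bC w(z)(z-\zeta)^{-1}\,d\mu(z)|$ by $L$,
and Cauchy's formula for $w$ then gives $\int_\bC w^2\,d\mu\le L^2$. Since now
$\db q=-1$, the proof of Lemma~\ref{lem:mono} shows that $m(t)+\log t$ is
nonincreasing on $(0,\max u)$. The same two cases, with $m_0(t)=\log(1/t)$,
lead to the sharp bound $\int_\Delta u\,d\mu\le1-e^{-\mu(\Delta)}$.

\begin{thebibliography}{10}

\bibitem{AD} L.~D.~Abreu and M.~D\"orfler,
\emph{An inverse problem for localization operators},
Inverse Problems \textbf{28} (2012), 115001.

\bibitem{DP} I.~Daubechies and T.~Paul,
\emph{Time-frequency localisation operators---a geometric phase space approach:
II. The use of dilations}, Inverse Problems \textbf{4} (1988), 661--680.

\bibitem{Fr} R.~L.~Frank,
\emph{Sharp inequalities for coherent states and their optimizers},
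Adv. Nonlinear Stud. \textbf{23} (2023), 20220050.

\bibitem{He} F.~H\'elein,
\emph{In\'egalit\'e isop\'erim\'etrique et calibration},
Ann. Inst. Fourier \textbf{44} (1994), 1211--1218. See also
\emph{Isoperimetric inequalities and calibrations}, arXiv:1805.10217.

\bibitem{Ho} R.~Howard,
\emph{The sharp Sobolev inequality and the Banchoff--Pohl inequality on
surfaces}, Proc. Amer. Math. Soc. \textbf{126} (1998), 2779--2787.

\bibitem{Ku} A.~Kulikov,
\emph{Functionals with extrema at reproducing kernels},
Geom. Funct. Anal. \textbf{32} (2022), 938--949.

\bibitem{KNOT} A.~Kulikov, F.~Nicola, J.~Ortega-Cerd\`a and P.~Tilli,
\emph{A monotonicity theorem for subharmonic functions on manifolds},
arXiv:2212.14008.

\bibitem{NT} F.~Nicola and P.~Tilli,
\emph{The Faber--Krahn inequality for the short-time Fourier transform},
Invent. Math. \textbf{230} (2022), 1--30.

\bibitem{RT} J.~P.~G.~Ramos and P.~Tilli,
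\emph{A Faber--Krahn inequality for wavelet transforms},
Bull. Lond. Math. Soc. \textbf{55} (2023), 2018--2034.

\bibitem{Ta} G.~Talenti,
\emph{Elliptic equations and rearrangements},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 697--718.

\end{thebibliography}

\end{document}
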